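\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\RS{{\mathcal L}}
\def\Acal{{\mathcal A}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\p{\partial}
\def\th{\vartheta}
\def\ii{{\rm i}}
\def\tr{\operatorname{tr}}
\def\res{\operatorname{res}}

\begin{document}
\title{Baker-Akhiezer kernel and self-duality equations on moduli spaces of meromorphic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
We show that the variational equations for the Szeg\"o and Baker-Akhiezer kernels, taken with respect to all homological coordinates on a stratum of holomorphic or meromorphic differentials, close into a finite integrable system. The contour integrals in the formulas of Ahlfors-Rauch type are replaced by finite sums. A matrix of Taylor coefficients of the kernel at the zeros of the differential then solves the self-dual Yang-Mills equations, in which the independent variables are the periods of the differential and the logarithms of the holonomies of the line bundle.

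The Baker-Akhiezer tau-function, which we define with all residues allowed to vary, is a potential for the second Chern form of this Yang-Mills field. If the differential has a pole, the solution and the matrix of $b$-periods are recovered from the homological coordinates by a Riemann-Hilbert problem with elementary coefficients.

\tableofcontents

\section{Introduction}

On Hurwitz spaces the Rauch variational formulas give more than first derivatives. Evaluated at the ramification points, they close into a finite system of nonlinear equations. This is the Darboux-Egoroff system, which underlies the Frobenius structures on these spaces and their link to isomonodromic deformations \cite{Dubr}. The same mechanism works for a non-exact differential whose absolute periods and residues are frozen (cf.\ \cite{Krich}). Our aim is to find the closed system which governs the deformations of an Abelian differential in {\it all} directions.

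Let $v$ be a differential on a compact Riemann surface $\RS$ of genus $g$, with divisor $\sum k_jx_j$. Denote by $P=\{x_1,\dots,x_n\}$ its poles and by $Z=\{x_{n+1},\dots,x_{n+m}\}$ its zeros. We assume only that $m\ge1$; the case $n=0$ is allowed. If $s_1,\dots,s_d$ is a basis of $H_1=H_1(\RS\setminus P,Z;\Z)$, the periods $z_i=\int_{s_i}v$ are local coordinates on the stratum of such pairs $(\RS,v)$. Here $d=2g+n+m-2$ for $n\geq1$ and $d=2g+m-1$ for $n=0$.

Extending \cite{JDG}, Kalla and Korotkin \cite{KK} derived variational formulas in these coordinates. For the Szeg\"o kernel $S$ they have the form
\begin{equation}\label{old}
\frac{\p S(x,y)}{\p z_i}={\rm const}\int_{s_i^*}\frac{W[S(x,\cdot),S(\cdot,y)]}{v}\;,
\end{equation}
where $s_i^*$ is the dual contour and $W$ is the Wronskian. The paper \cite{KK} also treats the Baker-Akhiezer (BA) kernel and introduces the BA tau-function. These formulas were later transferred to spaces of spectral covers \cite{BK1,BKS}. When $z_i$ is an absolute period or a residue, the integral (\ref{old}) involves the values of $S$ along an entire contour. To our knowledge a closed finite system has been available only in the $m-1$ directions of the relative periods, and so in no direction when $v$ has a single zero.

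To close the equations we pair each period $z_i$ with the logarithm $t_i$ of the holonomy of the line bundle along $s_i$. This is done also for the paths between zeros and the loops around poles. Let $x$ be the flat coordinate, $dx=v$. We prove that
\begin{equation}\label{heatint}
\left(\p_{z_i}+\p_x\p_{t_i}\right)S(x,y)=\p_{t_i}\psi^*(y)\,\psi(x)\;,
\end{equation}
where the row $\psi^*$ and the column $\psi$ consist of finitely many Taylor coefficients of $S$ at the zeros of $v$ (Theorem \ref{thheat}). This formula implies (\ref{old}) and contains no integration. It is an analogue, in any genus, of the mixed heat equation for the Kronecker function \cite{BL}.

Expanding $S$ at the zeros in both arguments gives a square matrix $K(z,t)$ of size $\sum_{k_a>0}2\lceil k_a/2\rceil$. Put
$$
\square_{ij}=\p_{z_i}\p_{t_j}-\p_{z_j}\p_{t_i}\;,\qquad K_i=\p_{t_i}K\;,\qquad K_{ij}=\p_{t_i}\p_{t_j}K\;.
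$$
Our main result (Theorem \ref{thYM}) is that
\begin{equation}\label{YM}
\square_{ij}K=[K_i,K_j]\;,\qquad i,j=1,\dots,d\;.
\end{equation}
These are the self-dual Yang-Mills equations in potential form, in their $2d$-dimensional version \cite{Ward2,MW}. They hold for the BA kernel as well. In the directions of the relative periods they give a matrix Darboux-Egoroff system. The matrix $K$ determines the Riemann surface, and for $g\ge2$ the commutators in (\ref{YM}) do not all vanish (Proposition \ref{nondeg}).

The BA tau-function extends to all values of $(z,t)$, also in the presence of simple poles, and satisfies (Theorem \ref{thtau})
\begin{equation}\label{Osb}
\square_{ij}\square_{kl}\log\tau_{BA}=\tr\,(K_{ik}K_{jl}-K_{il}K_{jk})\;.
\end{equation}
Thus $\tau_{BA}$ takes the place of the ADHM determinant in the formula of \cite{CGOT,Osb} for the charge density of an instanton. Finally, for $n\geq1$ we characterize $K$ by a linear Riemann-Hilbert problem whose only non-constant coefficients are the exponentials $e^{t_i-\lambda z_i}$ (Theorem \ref{thRH}). Its formulation uses neither Abelian integrals nor theta-functions. For holomorphic differentials we do not have such a characterization.

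Several of these ideas have precedents. Cecotti, Gaiotto and Vafa \cite{CGV} found that for multivalued superpotentials the $tt^*$ equations, with twist angles as additional variables, become reductions of higher-dimensional self-duality equations. The system (\ref{YM}) can be viewed as a holomorphic counterpart of their picture, with an explicit solution. Exponential integrals and Stokes data of closed 1-forms were studied by Kontsevich and Soibelman \cite{KS}. Algebro-geometric self-dual fields of a different kind, for which the curve covers the plane of the spectral parameter, were constructed by Korotkin \cite{Kor}. Deriving linear equations by comparing singular parts is the usual method of finite-gap integration. Residues at simple poles are kept fixed in the treatments of the Bergman tau-function in \cite{KK,KZ}. For quadratic differentials they were varied in \cite{BK2,Klimov}, and our auxiliary Proposition \ref{closed} is the Abelian version of that result.

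In Section \ref{secvar} we fix the notation and prove (\ref{heatint}). Section \ref{secYM} deals with the self-duality equations and their special cases. Tau-functions are treated in Section \ref{sectau}, and the Riemann-Hilbert problem in Section \ref{secRH}.

\section{Variational formulas in local form}\label{secvar}

\subsection{Auxiliary objects}

We work locally in $z$, while $t\in\C^d$ is arbitrary. Poles are labelled by $r$ and zeros by $a,b,c$. For $\gamma=\sum\gamma_is_i\in H_1$ we write $z(\gamma)=\sum\gamma_iz_i$ and $t(\gamma)=\sum\gamma_it_i$. If $c_r$ is a small positive loop around $x_r$, put
$$
R_r=\frac{z(c_r)}{2\pi\ii}\;,\qquad \kappa_r=\frac{t(c_r)}{2\pi\ii}\;,\qquad
\beta_{ri}=\frac{\p R_r}{\p z_i}=\frac{\p\kappa_r}{\p t_i}\;.
$$
Then $\sum_r\kappa_r=0$.

Let $\tilde\RS$ be the set of pairs $(y,\ell)$, where $y\in\RS\setminus P$ and $\ell$ is an integral 1-chain in $\RS\setminus P$, taken modulo boundaries, such that $\p\ell-y$ is supported on $Z$. This is a covering of $\RS\setminus P$ with deck group $H_1$; it may be disconnected. It carries the flat coordinate $x=\int_\ell v$, which the deck transformation $\gamma$ shifts by $z(\gamma)$. We denote a point of $\tilde\RS$ and its flat coordinate by the same letter. Each zero has a marked lift $\tilde x_a=(x_a,0)$.

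The distinguished parameter near $\tilde x_a$ is given by $x=\zeta_a^{k_a+1}$. Near each pole we choose a sheet of $\tilde\RS$ and, as in \cite[Section 5]{KK}, a local parameter $\xi_r$, holomorphic in $z$, such that on this sheet
\begin{equation}\label{xi}
x=\xi_r^{k_r+1}+R_r\log\xi_r\quad(k_r\le-2)\;,\qquad x=R_r\log\xi_r\quad(k_r=-1)\;.
\end{equation}

Choose canonical cycles $(\mathfrak a_\alpha,\mathfrak b_\alpha)$ avoiding $P\cup Z$. Let $u_\alpha$ be the normalized holomorphic differentials, $\Omega$ the matrix of $b$-periods, $\Acal$ the Abel map and $E(x,y)\sim (x-y)/\sqrt{dx\,dy}$ the prime-form \cite{Fay}. Half-differentials refer to the spin structure with zero characteristic.

By a {\it section} we mean a meromorphic half-differential $\Psi$ on $\tilde\RS$ such that
$$
\gamma^*\Psi=e^{t(\gamma)}\Psi\quad(\gamma\in H_1)\;,\qquad \xi_r^{-\kappa_r}\Psi\ \text{ is holomorphic at each }x_r\;.
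$$
{\it Dual sections} are defined by replacing $t$ with $-t$. Put
$$
p_\alpha=\frac{t(\mathfrak a_\alpha)}{2\pi\ii}\;,\qquad q_\alpha=-\frac{t(\mathfrak b_\alpha)}{2\pi\ii}\;,\qquad U=\sum_r\kappa_r\Acal(x_r)\;.
$$
Division by $\prod_rE(x,x_r)^{\kappa_r}$ turns sections into half-differentials with characteristics $[p,q+U]$. By Riemann's theorem, a non-zero section or dual section without poles exists exactly when $\th_{pq}(U)=0$. Away from this divisor, therefore, {\it a section is determined by its singular parts}.

The Szeg\"o kernel is
\begin{equation}\label{S}
S(x,y)=\frac{\th_{pq}(\Acal(x)-\Acal(y)+U)}{\th_{pq}(U)\,E(x,y)}\prod_r\left(\frac{E(x,x_r)}{E(y,x_r)}\right)^{\kappa_r}.
\end{equation}
This formula applies on one lift of the fundamental polygon cut between the poles. We extend it as a section in $x$ and a dual section in $y$. For $\kappa=0$ it is the usual kernel $S_{pq}$.

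Near $(\tilde x_a,\tilde x_b)$ write
$$
S(x,y)=\Big(\frac{\delta_{ab}}{\zeta_a(x)-\zeta_b(y)}+\sum_{\mu,\nu\ge0}S_{a\mu,b\nu}\,\zeta_a^\mu(x)\zeta_b^\nu(y)\Big)\sqrt{d\zeta_a(x)}\sqrt{d\zeta_b(y)}\;.
$$
Introduce the numbers and the index set
$$
\rho_{a\mu}=\frac{2\mu-k_a}{2(k_a+1)}\;,\qquad I=\{(a,\mu):\ 0\le\mu\le k_a,\ 2\mu\ne k_a\}\;.
$$
For $(b,\nu)\in I$ let $\bar\nu=k_b-\nu$, so that $\rho_{b\bar\nu}=-\rho_{b\nu}$. The matrix $K$, with rows and columns indexed by $I$, is defined by
\begin{equation}\label{K}
K_{b\nu,a\mu}=\rho_{a\mu}\,S_{a\mu,b\bar\nu}\;.
\end{equation}

Let $\psi_{b\nu}(x)$ be the coefficient of $\zeta_b^{\bar\nu}\sqrt{d\zeta_b}$ in $S(x,y)$ as $y\to\tilde x_b$. Let $\psi^*_{a\mu}(y)$ be $\rho_{a\mu}$ times the coefficient of $\zeta_a^\mu\sqrt{d\zeta_a}$ as $x\to\tilde x_a$. With indices in $I$, they form a column $\psi$ of sections and a row $\psi^*$ of dual sections. Their poles lie over $Z$, and at the marked lifts
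\begin{align}
\psi_{b\nu}&=\Big(\delta_{ab}\,\zeta_a^{\nu-k_a-1}+\sum_{\mu\ge0}S_{a\mu,b\bar\nu}\zeta_a^\mu\Big)\sqrt{d\zeta_a}\;,\label{psi}\\
\psi^*_{a\mu}&=\rho_{a\mu}\Big(-\delta_{ab}\,\zeta_b^{-\mu-1}+\sum_{\nu\ge0}S_{a\mu,b\nu}\zeta_b^\nu\Big)\sqrt{d\zeta_b}\;.\label{psis}
\end{align}

\subsection{Heat equation for the Szeg\"o kernel}

From now on we identify a half-differential $\Psi$ with the function $f=\Psi/\sqrt v$. The locally constant sign of the root does not affect differentiation. The derivatives $\p_{z_i}$ are taken at fixed flat coordinates. Consider the operators
$$
X_i=\p_{z_i}+\p_x\p_{t_i}\;,\qquad X_i^*=\p_{z_i}-\p_x\p_{t_i}\;.
$$

\begin{lemma}\label{lemX}
The operators $\p_x$ and $X_i$ map holomorphic families of sections to sections. The operators $\p_x$ and $X_i^*$ do the same for dual sections. At $\tilde x_a$ the derivatives $\p_{z_i}$, $\p_{t_i}$ act on the Laurent coefficients only, and
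\begin{equation}\label{dx}
\p_x\big(\zeta_a^\mu\sqrt{d\zeta_a}\big)=\rho_{a\mu}\,\zeta_a^{\mu-k_a-1}\sqrt{d\zeta_a}\;.
\end{equation}
\end{lemma}

{\it Proof.} If a section equals $f(x)$ on some sheet, it equals $f_\gamma(x)=e^{t(\gamma)}f(x-z(\gamma))$ on the translated sheet. We have
$$
\p_{z_i}f_\gamma=(\p_{z_i}f-\gamma_i\p_xf)_\gamma\;,\qquad
\p_x\p_{t_i}f_\gamma=(\p_x\p_{t_i}f+\gamma_i\p_xf)_\gamma\;.
$$
Hence $X_if_\gamma=(X_if)_\gamma$.

Near a pole the condition on a section reads $f=\xi_r^{\kappa_r-k_r/2}F(\xi_r)$ with $F$ holomorphic. By (\ref{xi}), $\p_x$ is a holomorphic multiple of $\xi_r\p_{\xi_r}$, so it preserves this form. Moreover,
$$
\p_{z_i}|_x=\p_{z_i}|_{\xi_r}-\beta_{ri}\log\xi_r\;\p_x\;,\qquad
\p_{t_i}f=\beta_{ri}\log\xi_r\; f+\xi_r^{\kappa_r-k_r/2}\p_{t_i}F\;.
$$
The logarithms cancel in $X_if$, and the remaining terms have the required form. Replacing $t$ by $-t$ gives the dual statement.

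Near $\tilde x_a$, fixing $x$ is the same as fixing $\zeta_a$. The half-differential $\zeta_a^\mu\sqrt{d\zeta_a}$ corresponds to $f=(k_a+1)^{-1/2}x^{\rho_{a\mu}}$, which gives (\ref{dx}).
$\Box$

\begin{theorem}\label{thheat}
For $i=1,\dots,d$ the following identities hold:
\begin{align}
(\p_x+\p_y)S(x,y)&=\psi^*(y)\psi(x)\;,\label{CD}\\
(\p_{z_i}+\p_x\p_{t_i})S(x,y)&=\p_{t_i}\psi^*(y)\,\psi(x)\;,\label{heat}\\
X_i\psi=K_i\psi\;,\qquad X_i^*\psi^*&=-\psi^*K_i\;.\label{lin}
\end{align}
\end{theorem}

{\it Proof.} By Lemma \ref{lemX} both sides of each identity are sections in $x$ (dual sections in the last case). So it is enough to compare singular parts at one lift of each point.

Near the diagonal $S-(x-y)^{-1}$ is holomorphic, and both $\p_x+\p_y$ and $X_i$ annihilate $(x-y)^{-1}$. Thus the left-hand sides of (\ref{CD}) and (\ref{heat}) have no pole at $x=y$. By (\ref{dx}), their singular parts at $\tilde x_a$ are
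$$
\sum_{\mu}\psi^*_{a\mu}(y)\,\zeta_a^{\mu-k_a-1}\sqrt{d\zeta_a}\qquad\text{and}\qquad
\sum_{\mu}\p_{t_i}\psi^*_{a\mu}(y)\,\zeta_a^{\mu-k_a-1}\sqrt{d\zeta_a}\;.
$$
Only $(a,\mu)\in I$ occur, since the terms with $\mu>k_a$ are regular and $\rho_{a\mu}=0$ for $2\mu=k_a$. By (\ref{psi}) the right-hand sides have the same singular parts.

The singular term of (\ref{psi}) is independent of $(z,t)$ and is annihilated by $X_i$. Hence the singular part of $X_i\psi_{b\nu}$ at $\tilde x_a$ is $\sum_\mu(K_i)_{b\nu,a\mu}\zeta_a^{\mu-k_a-1}\sqrt{d\zeta_a}$, which is that of $(K_i\psi)_{b\nu}$. In the same way, the singular part of $X_i^*\psi^*_{a\mu}$ at $\tilde x_b$ is
$$
-\rho_{a\mu}\sum_\nu\rho_{b\bar\nu}\,\p_{t_i}S_{a\mu,b\bar\nu}\,\zeta_b^{-\nu-1}\sqrt{d\zeta_b}
=\sum_\nu(K_i)_{b\nu,a\mu}\,\rho_{b\nu}\,\zeta_b^{-\nu-1}\sqrt{d\zeta_b}\;.
$$
By (\ref{psis}) this is the singular part of $-(\psi^*K_i)_{a\mu}$.
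$\Box$

Since $\psi$ and $\psi^*$ are Taylor coefficients of $S$, (\ref{heat}) is a closed evolution equation. By iteration it expresses the $z$-derivatives of $S$ of every order through derivatives of (\ref{S}) on one fixed Riemann surface.

\section{Baker-Akhiezer kernel and self-duality equations}\label{secYM}

\subsection{The closed system}

\begin{theorem}\label{thYM}
On every stratum with $m\ge1$ the matrix (\ref{K}) satisfies
$$
\square_{ij}K=[K_i,K_j]\;,\qquad i,j=1,\dots,d\;.
$$
Equivalently, the operators $\p_{z_i}+\lambda\p_{t_i}-K_i$ commute for every $\lambda\in\C$.
\end{theorem}

{\it Proof.} By (\ref{lin}),
$$
X_iX_j\psi=X_i(K_j\psi)=(\p_{z_i}K_j)\psi+K_{ij}\,\p_x\psi+K_jK_i\psi\;.
$$
The operators $X_i$ commute and $K_{ij}=K_{ji}$. Therefore $(\square_{ij}K-[K_i,K_j])\psi=0$. The components of $\psi$ are linearly independent by (\ref{psi}), so the matrix vanishes. The commutator of the $i$th and $j$th operators in the second statement equals $[K_i,K_j]-\square_{ij}K$.
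$\Box$

The theorem says that the connection $d-\sum K_i\,dz_i$ has curvature
\begin{equation}\label{curv}
{\mathcal F}=\sum_{i,j}K_{ij}\,dz_i\wedge dt_j\;.
\end{equation}
On each coordinate 4-plane $(z_i,z_j,t_i,t_j)$ this form is self-dual for the metric $dz_i\,dt_j-dz_j\,dt_i$ and a suitable orientation.

We define the BA kernel by
$$
S^{(v)}(x,y;z,t)=e^{x-y}S(x,y;z,t-z)\;.
$$
For $t(c_r)=z(c_r)$ this is the kernel $S_{p_v,q_v}(x,y)\exp\int_y^xv$ of \cite[Section 3.1]{KK}.

\begin{corollary}
Theorems \ref{thheat} and \ref{thYM} remain true if $S$, $\psi$, $\psi^*$, $K$ are replaced by $S^{(v)}$, $e^x\psi(x;z,t-z)$, $e^{-y}\psi^*(y;z,t-z)$, $K(z,t-z)$.
\end{corollary}

{\it Proof.} The substitution $f\mapsto e^{x}f(x;z,t-z)$ transforms $X_i$ into $(\p_{z_i}-\p_{t_i})+(\p_x+1)\p_{t_i}=X_i$. Likewise $X_i^*$, $\p_x+\p_y$ and $\square_{ij}$ are unchanged by the corresponding substitutions.
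$\Box$

The equations can be restricted to $V\times V$ for any linear subspace $V\subset\C^d$. For differentials of the second kind one takes $V=\{z(c_r)=0\}$, and the exponents $\kappa_r$ are then not needed.

\subsection{Non-degeneracy}

\begin{proposition}\label{nondeg}
For $g\ge1$ and fixed $z$, the polar divisor of $K(z,\cdot)$ is $\{\th_{pq}(U)=0\}$, and it determines $\Omega$. For $g\ge2$ there exist $i,j$ such that neither $[K_i,K_j]$ nor $\square_{ij}^2\log\th_{pq}(U)$ vanishes identically.
\end{proposition}

{\it Proof.} Up to a non-vanishing factor $\th_{pq}(U)$ equals $\th=\th(e|\Omega)$, where $e=\Omega p+q+U$. By (\ref{S}), $\th K$ is holomorphic. The entry $K_{ak_a,a0}$ is a non-zero multiple of
$$
S_{a0,a0}=\sum_\alpha \frac{u_\alpha}{d\zeta_a}(x_a)\,\p_\alpha\log\th(e)+\text{holomorphic terms}\;.
$$
The $u_\alpha$ have no common zero. The theta-divisor is reduced and irreducible, and its Gauss map is dominant \cite[Section 4.4]{LB}. Hence this entry has a simple pole at a generic point of every component of $\{\th=0\}$. For $\kappa=0$ the largest linear space of translations preserving this set is $\{\Omega p+q=0\}$, which determines $\Omega$.

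Put $N_{ij}=\p_{z_i}\th\,\p_{t_j}\th-\p_{z_j}\th\,\p_{t_i}\th$. Then
$$
\square_{ij}K=2N_{ij}\,\th^{-3}(\th K)+O(\th^{-2})\;,\qquad
\square_{ij}^2\log\th=-6N_{ij}^2\,\th^{-4}+O(\th^{-3})\;.
$$
It remains to show that some $N_{ij}$ is not identically zero on $\{\th=0\}$. Suppose otherwise, so that $(\p_{z_i}\th)_i$ is proportional to $(\p_{t_i}\th)_i$ there.

Fix $z$, $\kappa=0$ and a smooth point $e$ of the theta-divisor, with gradient $G$. Then $(\p_{t_i}\th)_i=L(G)$, where the linear map $L(G)=(G\cdot\p_{t_i}e)_i$ is injective. The vector $p$ is still free, and $\p_{z_i}\th$ equals $G\cdot(\p_{z_i}\Omega)p$ plus terms independent of $p$. So the vector $(G\cdot(\p_{z_i}\Omega)p)_i$ is a multiple of $L(G)$ for all $p$ and, by dominance, for all $G\neq 0$. By the symmetry of $\Omega$ it is also a multiple of $L(p)$.

For $g\ge2$ this forces $\p_{z_i}\Omega=0$ for all $i$. By Torelli's theorem $\RS$ is then constant. Since $v$ is determined up to a factor by its divisor, we get $d\le n+m+1$. This contradicts $d\geq 2g+n+m-2$.
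$\Box$

\subsection{Special cases: relative periods and a double zero}

Consider the vector in $\C^d={\rm Hom}(H_1,\C)$ which assigns to $\gamma$ the coefficient of $x_a$ in $\p\gamma$. The $z$-derivative $\p_a$ along this vector moves the critical value at $x_a$ and preserves absolute periods and residues.

Let $\epsilon_a(y,\ell)$ be the coefficient of $x_a$ in $\p\ell-y$. This is a locally constant function on $\tilde\RS$, equal to $-\delta_{ab}$ at $\tilde x_b$. The $t$-derivative of $S$ along the same vector is $(\epsilon_a(x)-\epsilon_a(y))S$. Hence the $t$-derivative of $K$ is $[\Pi_a,K]$, where $\Pi_a$ is the projector onto the indices $(a,\mu)$. For the blocks $K^{bc}=\Pi_bK\Pi_c$ and distinct $a,b,c$, equation (\ref{YM}) becomes
$$
\p_aK^{bc}=-K^{ba}K^{ac}\;.
$$
This is the matrix Darboux-Egoroff system.

At the other extreme, let $v$ be a holomorphic differential of genus two with a double zero. There are no relative periods. Omitting the label of the zero, we get
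$$
K=\frac13\begin{pmatrix}-S_{0,2}&S_{2,2}\\-S_{0,0}&S_{2,0}\end{pmatrix}.
$$
This is a non-abelian $2\times2$ solution of (\ref{YM}), depending on four periods and four characteristics.

\section{Tau-functions}\label{sectau}

\subsection{Regularized integrals over dual contours}

Integrals over $s_i^*$ may diverge at the poles, so we replace them by area integrals. Identify the surfaces of the family by diffeomorphisms which depend smoothly on $z$ and preserve the parameters $\zeta_a$, $\xi_r$ near $Z\cup P$. Let $\hat\p_i$ be the derivative $\p/\p z_i$ at a fixed point of the underlying smooth surface, and put $h_i=\hat\p_ix$. Then $h_i$ is a smooth function on $\tilde\RS$, and
$$
\gamma^*h_i=h_i+\gamma_i\;,\qquad h_i=0\ \text{ near }\tilde x_a\;,\qquad h_i=\beta_{ri}\log\xi_r\ \text{ near }x_r
$$
on the chosen sheet. The functions $\hat\p_jh_i$ are single-valued and vanish near $Z\cup P$. For a holomorphic $f(x,z)$,
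\begin{equation}\label{hat}
\hat\p_if=\p_{z_i}f+h_i\p_xf\;,\qquad \hat\p_i(f\,dx)=\p_{z_i}f\,dx+d(h_if)\;.
\end{equation}

Let $\omega$ be a closed 1-form on $\RS\setminus(Z\cup P)$, holomorphic in punctured neighborhoods of the poles. Define
$$
\langle\omega\rangle_i=\frac1{2\pi\ii}\int_\RS dh_i\wedge\omega\;.
$$
The integrand has compact support. If $\omega$ extends holomorphically to $P$, Poincar\'e duality gives $\langle\omega\rangle_i=-\frac1{2\pi\ii}\int_{s_i^*}\omega$, with $s_i^*$ oriented as in \cite{KK}.

\begin{lemma}\label{lembr}
{\rm (a)} $\p_{z_j}\langle\omega\rangle_i=\langle\hat\p_j\omega\rangle_i$.

{\rm (b)} If $F$ is single-valued and holomorphic at the poles, then $\langle dF\rangle_i=\sum_r\beta_{ri}F(x_r)$.

{\rm (c)} Let $\omega$ be an Abelian differential whose only singularities are simple poles in $P$. Write its primitive in the fundamental polygon as $F=(\res_{x_r}\omega)\log\xi_r+F_r+o(1)$ near $x_r$. Then
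$$
\langle\omega\rangle_i=\sum_\alpha\Big(\frac{\p p_\alpha}{\p t_i}\oint_{\mathfrak b_\alpha}\omega+\frac{\p q_\alpha}{\p t_i}\oint_{\mathfrak a_\alpha}\omega\Big)+\sum_r\big(\beta_{ri}F_r+C_{ri}\res_{x_r}\omega\big)\;,
$$
where the constants $C_{ri}$ are independent of $z$ and $\omega$.

{\rm (d)} Let $\omega,\omega'$ be as in {\rm (c)}, and let the $\mathfrak a$-periods and residues of $\omega$ be independent of $z$. Then
$$
-\Big\langle\frac{\omega\omega'}{v}\Big\rangle_i=\frac1{2\pi\ii}\sum_\alpha\oint_{\mathfrak a_\alpha}\omega'\;\p_{z_i}\!\oint_{\mathfrak b_\alpha}\omega+\sum_r(\res_{x_r}\omega')\,\p_{z_i}F_r\;.
$$

{\rm (e)} $\langle\psi\psi^*v\rangle_i=-K_i$.
\end{lemma}

{\it Proof.} All five statements follow from Stokes' theorem. In (a) the extra term $\int d(\hat\p_jh_i)\wedge\omega$ vanishes because $\omega$ is closed.

For (b) and (c) use $dh_i\wedge dF=-d(F\,dh_i)$. In (c) the domain is the fundamental polygon with small discs about the poles removed, slit from an interior point to these discs. The sides give the first sum. The circle around $x_r$ gives $\beta_{ri}F_r$, together with a logarithm which cancels against the contribution of the adjacent slit and leaves a constant multiple of the residue. The terms at the interior point cancel since the residues sum to zero.

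For (d), the function $\hat\p_iF$ is smooth in the polygon and equals $\p_{z_i}F_r$ at $x_r$. By (\ref{hat}), $d(\hat\p_iF)\wedge\omega'=dh_i\wedge\omega\omega'/v$. Now apply the bilinear relation to the left-hand side.

For (e), put $D_i=\p_{t_i}-h_i$. This operator preserves both the multipliers of sections and their form near $P$. So $(D_i\psi)\psi^*v$ is single-valued and holomorphic at $P$, and its differential is $-dh_i\wedge\psi\psi^*v$. Hence $\langle\psi\psi^*v\rangle_i$ is the sum of the residues of $(\p_{t_i}\psi)\psi^*v$ at the points $\tilde x_a$. By (\ref{psi}) and (\ref{psis}) this sum is $-K_i$.
$\Box$

The analogue of $h_j$ for $\p/\p\bar z_j$ is single-valued and compactly supported. So the arguments for (a) and (b) also show that $\langle\omega\rangle_i$ is holomorphic in $z$ for a holomorphic family of holomorphic forms $\omega$.

\begin{remark}\rm
The argument for (e), applied to $S$, gives $\p_{t_i}S(x,y)=\frac1{2\pi\ii}\int_{s_i^*}S(x,x')S(x',y)\,dx'$ on the surface cut along the dual contours. Substituting this into (\ref{heat}) and using (\ref{CD}), we get
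$$
\p_{z_i}S(x,y)=\frac1{2\pi\ii}\int_{s_i^*}\p_{x'}S(x,x')\,S(x',y)\,dx'\;.
$$
After integration by parts this is (\ref{old}). In our conventions the constant there is $1/4\pi\ii$.
\end{remark}

\subsection{Bergman tau-function}

Write the canonical bidifferential as $B(x,y)\,dx\,dy$. Near the diagonal
$$
B(x,y)=(x-y)^{-2}+Q(y)+\tfrac12Q'(y)(x-y)+\dots\;,
$$
so that $Qv$ is the differential $Q_v$ of \cite{KK}.

\begin{proposition}\label{closed}
The system $\p_{z_i}\log\tau_B=\langle Qv\rangle_i$, $i=1,\dots,d$, is compatible.
\end{proposition}

{\it Proof.} A prime will denote the holomorphic partial derivative in the flat coordinate. Keep the flat coordinate of $y$ fixed and put $\omega=B(x,y)dx$. By (\ref{hat}), $\hat\p_i\omega=dF$ with $F=H+h_iB$, where $H$ is holomorphic near $y$ and $H'(y)=\p_{z_i}Q(y)$. Both $dF$ and $\omega$ are smooth away from $y$ and have zero $\mathfrak a$-periods. Hence
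$$
\int_{|x-y|>\varepsilon}dh_i\wedge B^2dx=\int_{|x-y|>\varepsilon}dF\wedge\omega=-\oint_{|x-y|=\varepsilon}F\omega\;.
$$
Since $B^2=(x-y)^{-4}+2Q(x-y)^{-2}+Q'(x-y)^{-1}+O(1)$, the limit $\varepsilon\to0$ gives
$$
\p_{z_i}Q+h_iQ'=-2Qh_i'-\frac16h_i'''-\frac1{2\pi\ii}\,{\rm p.v.}\!\int dh_i\wedge B^2dx\;.
$$
The convergence is locally uniform in $y$. By Lemma \ref{lembr}(a),
\begin{align*}
2\pi\ii\,\p_{z_i}\langle Qv\rangle_j={}&\int Q\,(\p h_j\wedge\bar\p h_i+\p h_i\wedge\bar\p h_j)-\frac16\int\bar\p h_j\wedge h_i'''dy\\
&-\frac1{2\pi\ii}\,{\rm p.v.}\!\iint B^2(x,y)\,(dh_i\wedge dx)(dh_j\wedge dy)\;.
\end{align*}
The first and third terms are symmetric in $i,j$. The form $\bar\p h_j$ has compact support, so the second integral equals $-\int\bar\p h_j'\wedge\p h_i'$. Its antisymmetrization is $-\int dh_j'\wedge dh_i'$. This vanishes, because the functions $h_i'$ are single-valued and extend smoothly to $\RS$.
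$\Box$

When $v$ has no simple poles, $\tau_B$ is the Bergman tau-function of \cite{JDG,KK}. Otherwise it depends on the sheets chosen in (\ref{xi}). Everything below holds for each such choice.

\subsection{Baker-Akhiezer tau-function}

With the prime-forms evaluated in the parameters $\xi_r$, put
$$
\tau(z,t)=\tau_B^{-1/2}\,\th_{pq}(U)\prod_{r<r'}E(x_r,x_{r'})^{\kappa_r\kappa_{r'}}\;.
$$
We define $\tau_{BA}(z,t)$ as the value of $e^{-\pi\ii\,p\cdot q}\,\tau$ at $(z,t-z)$. For differentials of the second kind and $t(c_r)=0$ this is Definition 1 of \cite{KK}.

Let $J$ and $T$ be the restrictions to the diagonal of $S^{\rm reg}=S-(x-y)^{-1}$ and of $\frac12(\p_x-\p_y)S^{\rm reg}$, respectively. Both are single-valued functions on $\RS\setminus(Z\cup P)$.

\begin{proposition}\label{vartau}
We have
$$
\p_{z_i}\log\tau=-\langle Tv\rangle_i\;,\qquad \p_{t_i}\log\tau=\langle Jv\rangle_i+l_i(t)\;,
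$$
where the $l_i$ are linear functions with coefficients independent of $z$.
\end{proposition}

{\it Proof.} The differential $w=\sum\kappa_r\,d\log E(\cdot,x_r)$ has residues $\kappa_r$, zero $\mathfrak a$-periods and $\mathfrak b$-periods $2\pi\ii U$. For its primitive, $F_r=\sum_{r'\neq r}\kappa_{r'}\log E(x_r,x_{r'})$. Write $\th=\th_{pq}(U)$ and let $\th_\alpha$, $\th_{\alpha\beta}$ be the derivatives in the argument. Expanding (\ref{S}), we get
$$
Jv=w+\sum\frac{\th_\alpha}{\th}u_\alpha\;,\qquad
2Tv^2=Qv^2+\sum\frac{\th_{\alpha\beta}}{\th}u_\alpha u_\beta+2w\sum\frac{\th_\alpha}{\th}u_\alpha+w^2\;.
$$
Lemma \ref{lembr}(d), applied to the pairs $(u_\alpha,u_\beta)$, $(u_\alpha,w)$ and $(w,w)$, gives
$$
\p_{z_i}\Omega_{\alpha\beta}=-2\pi\ii\Big\langle\frac{u_\alpha u_\beta}{v}\Big\rangle_i\;,\qquad
\p_{z_i}U_\alpha=-\Big\langle\frac{u_\alpha w}{v}\Big\rangle_i\;,
$$
$$
\p_{z_i}\sum_{r<r'}\kappa_r\kappa_{r'}\log E(x_r,x_{r'})=-\frac12\Big\langle\frac{w^2}{v}\Big\rangle_i\;.
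$$
Together with the heat equation $\delta\th=\frac1{4\pi\ii}\sum\th_{\alpha\beta}\,\delta\Omega_{\alpha\beta}$, these relations prove the first formula. The second follows from Lemma \ref{lembr}(c) for $\omega=Jv$, since $\p_{q_\alpha}\th=\th_\alpha$ and $\p_{p_\alpha}\th=\sum_\beta\Omega_{\alpha\beta}\th_\beta+2\pi\ii(U_\alpha+q_\alpha)\th$.
$\Box$

\subsection{Tau-function and the second Chern form}

Up to a constant factor, the right-hand sides of (\ref{Osb}) are the components of the form $\tr{\mathcal F}\wedge{\mathcal F}$, where ${\mathcal F}$ is the curvature (\ref{curv}).

\begin{theorem}\label{thtau}
For all $i,j,k,l$,
$$
\square_{ij}\square_{kl}\log\tau=\tr\,(K_{ik}K_{jl}-K_{il}K_{jk})\;.
$$
The same identity holds for $\tau_{BA}$ and $K(z,t-z)$.
\end{theorem}

{\it Proof.} Consider $\Phi=\psi^*(x;z,t')\,\psi(x;z,t)$ with independent $t$ and $t'$. Put
$$
d_i=\p_{t_i}\;,\quad d_i'=\p_{t_i'}\;,\quad \delta_i=\tfrac12(d_i'-d_i)\;,\quad A=d_k'd_l-d_l'd_k\;.
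$$
We set $t'=t$ after applying these operators, so that $\p_{t_i}$ acts on the result as $d_i+d_i'$. Restricting (\ref{CD}) and (\ref{heat}) to the diagonal gives the first two of the relations
\begin{equation}\label{diag}
\p_xJ=\Phi\;,\qquad \p_{z_i}J+\p_{t_i}T=\delta_i\Phi\;,\qquad \square_{kl}J=A\Phi\;.
\end{equation}
The third follows from the second. By Proposition \ref{vartau}, Lemma \ref{lembr}(a) and (\ref{hat}),
\begin{equation}\label{box1}
\square_{ij}\log\tau=\p_{z_i}\langle Jv\rangle_j+\p_{t_i}\langle Tv\rangle_j=\langle\eta\rangle_j\;,\qquad \eta=\delta_i\Phi\,dx+d(h_iJ)\;.
\end{equation}
So we must compute $\langle\hat\square\eta\rangle_j$, where $\hat\square=\hat\p_k\p_{t_l}-\hat\p_l\p_{t_k}$.

For arbitrary $t'$, equations (\ref{lin}) give
$$
\p_{z_k}\Phi=(\p_xd_k'\psi^*)\psi-\psi^*\p_xd_k\psi+\psi^*\big(K_k(t)-K_k(t')\big)\psi\;.
$$
Apply $\delta_i(d_l+d_l')$, antisymmetrize in $k,l$ and set $t'=t$. The result is
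$$
\square_{kl}\,\delta_i\Phi=\p_x(\delta_iA\Phi)+\Xi\;,\qquad
\Xi=\p_{t_k}(\psi^*K_{il}\psi)-\p_{t_l}(\psi^*K_{ik}\psi)\;.
$$
Combining this with (\ref{hat}) and (\ref{diag}), we obtain $\hat\square\eta=\Xi\,dx+d(F_0+F_1)$, where
\begin{align*}
F_0&=(\delta_i+h_i)\big(A+h_k(d_l+d_l')-h_l(d_k+d_k')\big)\Phi\;,\\
F_1&=(\hat\p_kh_i)\,\p_{t_l}J-(\hat\p_lh_i)\,\p_{t_k}J\;.
\end{align*}

The function $F_1$ is single-valued and vanishes near $P$. In terms of the commuting operators $D_i=d_i-h_i$ and $D_i'=d_i'+h_i$ we have
$$
F_0=\tfrac12(D_i'-D_i)(D_k'D_l-D_l'D_k)\Phi\;.
$$
The operators $D_i$ preserve the multipliers of sections and their form near $P$, and the $D_i'$ do the same for dual sections. Hence $F_0$ is single-valued and $F_0v$ is holomorphic at $P$. In particular $F_0(x_r)=0$, and Lemma \ref{lembr}(b) gives $\langle d(F_0+F_1)\rangle_j=0$.

By (\ref{box1}) and Lemma \ref{lembr}(e),
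$$
\square_{kl}\square_{ij}\log\tau=\langle\Xi v\rangle_j=\p_{t_l}\tr(K_{ik}K_j)-\p_{t_k}\tr(K_{il}K_j)\;.
$$
The third derivatives of $K$ cancel, which proves the identity. The statement for $\tau_{BA}$ follows because $\square_{ij}\square_{kl}$ commutes with the shift $t\mapsto t-z$ and annihilates quadratic polynomials.
$\Box$

By the pole computation in Proposition \ref{nondeg}, the form $\tr{\mathcal F}\wedge{\mathcal F}$ is non-zero on every stratum of genus $g\ge2$.

\section{Riemann-Hilbert problem in homological coordinates}\label{secRH}

Let $n\ge1$ and assume that $v$ has no horizontal saddle connections. This can always be achieved by multiplying $v$ by a constant. We use the horizontal strip decomposition \cite{Strebel}, \cite[Section 2]{HKK}. The horizontal rays issuing from the zeros tend to poles and cut $\RS$ into finitely many half-planes and $d$ infinite strips. Each boundary line consists of two rays with a common vertex. The segments joining the two vertices of each strip form a basis of $H_1$. We take these segments, oriented upwards, as the $s_i$.

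Number the rays at $\tilde x_a$ by $\arg x=\pi\sigma$, $\sigma\in\Z$; the numbering has period $2k_a+2$. Denote by $(a,\sigma)$ the sector between the rays $\sigma$ and $\sigma+1$. Each half-plane contains one sector. The $i$th strip contains a lower sector $(a,\sigma)$ with $\sigma$ even and an upper sector $(a',\sigma')$ with $\sigma'$ odd. In a sector, $\arg x$ fixes the branch $\sqrt v=\sqrt{k_a+1}\,\zeta_a^{k_a/2}\sqrt{d\zeta_a}$. The two branches obtained in the $i$th strip differ by a constant sign $\varepsilon_i$.

We look for functions $Y_{a,\sigma}(\lambda)$, holomorphic for $(-1)^\sigma{\rm Re}\,\lambda>0$, with $Y_{a,\sigma+2k_a+2}=(-1)^{k_a}Y_{a,\sigma}$. Almost everywhere on the imaginary axis they must satisfy
\begin{equation}\label{RH1}
Y_{a,\sigma}-Y_{a,\sigma+1}=\varepsilon_i\,e^{t_i-\lambda z_i}\,(Y_{a',\sigma'+1}-Y_{a',\sigma'})
\end{equation}
for each strip, and
\begin{equation}\label{RH2}
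Y_{a,\sigma}=Y_{a,\sigma+1}\qquad\text{when }(-1)^\sigma{\rm Im}\,\lambda<0
\end{equation}
for each sector $(a,\sigma)$ lying in a half-plane. To normalize the solution we use the functions
$$
G_{a\mu}(\lambda)=(k_a+1)^{-1/2}\,\Gamma(\rho_{a\mu})\,\lambda^{-\rho_{a\mu}}\;,\qquad (a,\mu)\in I\;,
$$
with the branch $|\arg\lambda+\pi\sigma|<\pi/2$ in the half-plane numbered $\sigma$. We write $H^2$ for the Hardy space of a half-plane.

\begin{theorem}\label{thRH}
Let $t\in\C^d$ be such that all $\kappa_r$ lie in the interval $(-\frac12,\frac12)$.

{\rm (i)} The problem (\ref{RH1}), (\ref{RH2}) has a non-zero solution with all $Y_{a,\sigma}\in H^2$ if and only if $\tau(z,t)=0$.

{\rm (ii)} If $\tau(z,t)\ne0$, then for each $(b,\nu)\in I$ there is a unique solution with $Y_{a,\sigma}-\delta_{ab}G_{b\nu}\in H^2$. As $\lambda\to+\infty$,
\begin{equation}\label{asym}
Y_{a,0}=\delta_{ab}G_{b\nu}+\frac1\lambda\sum_{\mu:\,(a,\mu)\in I}K_{b\nu,a\mu}\,G_{a\mu}+\frac{\rm const}{\lambda}+O(\lambda^{-3/2})\;.
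\end{equation}
\end{theorem}

{\it Proof.} Let $f$ be either a section without poles or $\psi_{b\nu}$. Put
$$
Y_{a,\sigma}(\lambda)=\int_{\arg x=\pi\sigma}e^{-\lambda x}f(x)\,dx\;,
$$
taking the finite part at the vertex $\tilde x_a$. Near a pole $f=O(|\xi_r|^{\kappa_r-k_r/2})$. Since $\kappa_r>-\frac12$, it follows from (\ref{xi}) that $f=O(|x|^{-1/2-\delta})$ at infinity in every strip and half-plane, for some $\delta>0$. At a simple pole the decay is exponential.

At the vertex the regular terms of $f$ are powers $x^{\rho}$ with $\rho>-\frac12$. The singular term of $\psi_{b\nu}$ is $(k_b+1)^{-1/2}x^{\rho_{b\nu}-1}$. It is square integrable at infinity, and its transform is $G_{b\nu}$. So $f$ minus its singular term is square integrable on each ray, which gives the $H^2$ conditions.

For imaginary $\lambda$, the difference $(-1)^\sigma(Y_{a,\sigma}-Y_{a,\sigma+1})$ is the integral of $e^{-\lambda x}f$ from left to right along a boundary line, indented into the sector at its vertex. In the $i$th strip the functions continued from the two marked lifts are related by $f_a(x)=\varepsilon_ie^{t_i}f_{a'}(x-z_i)$. Cauchy's theorem now gives (\ref{RH1}), and Jordan's lemma gives (\ref{RH2}). Watson's lemma applied to (\ref{psi}) gives (\ref{asym}), because $\Gamma(\rho+1)=\rho\,\Gamma(\rho)$. The term ${\rm const}/\lambda$ comes from $2\mu=k_a$, and the terms with $\mu>k_a$ are $O(\lambda^{-3/2})$.

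It remains to show that every $H^2$ solution comes from a section without poles. By the Paley-Wiener theorem the $Y_{a,\sigma}$ are Laplace transforms of $L^2$ functions on the rays. By the same theorem, (\ref{RH1}) and (\ref{RH2}) say that these are the $L^2$ boundary values of functions holomorphic in the strips and half-planes, with uniformly bounded $L^2$ norms on horizontal lines. By Morera's theorem they glue across the rays. We obtain a half-differential $\Psi=f\sqrt v$ with multipliers $e^{t(\gamma)}$, holomorphic away from $Z\cup P$.

Let $\xi$ be the distinguished parameter at a point of $Z\cup P$ where $v$ has order $k$. The local monodromy of $f$ has modulus one, so $|f|$ is well defined near this point. A nearby point with parameter $\xi$ is the center of an immersed flat disc of radius $R\asymp|\xi|^{k+1}$. Almost every horizontal chord of this disc lies in one strip or half-plane. So the integral of $|f|^2$ over the disc is $O(R)$, and the mean value inequality gives $f=O(R^{-1/2})$. Equivalently,
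$$
\Psi/\sqrt{d\xi}=O(|\xi|^{-1/2})\;.
$$
Hence $\Psi$ is holomorphic at the zeros. Since $\kappa_r<\frac12$, the product $\xi_r^{-\kappa_r}\Psi$ is holomorphic at the poles.

Thus $H^2$ solutions correspond bijectively to sections without poles. This proves (i) and the uniqueness in (ii).
$\Box$

The powers of $\lambda$ displayed in (\ref{asym}) are distinct and dominate the remainder, so the Riemann-Hilbert problem determines $K$. Analytic continuation gives $K$ for all $t$, and Proposition \ref{nondeg} then gives $\Omega$. The coefficients in (\ref{RH1}) are annihilated by the vector fields $\p_{z_i}+\lambda\p_{t_i}$ of Theorem \ref{thYM}. They play the role of the patching data in Ward's twistor construction \cite{Ward1}.

\end{document}
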